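\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conv}[theo]{Convention}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Criteria for Weighted Homogeneity via Bounded Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A singularity carrying a holomorphic vector field transverse to its links is weighted homogeneous. We show that a bound on the geometry of the links already produces such a vector field in the limit. An isolated hypersurface singularity is semi-weighted homogeneous if and only if it has a shrinking family of Milnor balls with uniformly regular links, and one shell of definite thickness is enough. In any codimension, a normal isolated singularity of dimension at least three that carries a smooth transverse vector field of bounded distortion is close to a weighted homogeneous singularity on a set of scales of density one.
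\end{abstract}
\maketitle

\section{Introduction}

An analytic germ is weighted homogeneous if, in some embedding, its ideal is generated by polynomials homogeneous for a system of positive weights. For an isolated hypersurface singularity $D=\{f=0\}\subset(\CC^{n+1},0)$, Saito \cite{Sai71} proved that this holds exactly when $f$ lies in its Jacobian ideal $\cJ_f$. One calls $D$ \emph{semi-weighted homogeneous} if, in suitable coordinates, $f$ is the sum of a weighted homogeneous polynomial with an isolated critical point and terms of higher weight.

Da Silva Machado and Seade \cite{MS26a} conjectured that weighted homogeneity can be recognized geometrically, from the existence of a holomorphic vector field transverse to the links. Liu and Zhang \cite{LZ26} proved this for isolated hypersurface singularities, and it was then extended to all reduced germs in \cite{MS26b}. The discrete counterpart is due to Favre and Ruggiero \cite{FR14} for normal surfaces and to Morvan in general.

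\begin{theo}[{\cite[Theorem A]{Mor24}}]\label{theo; Morvan}
An analytic germ is weighted homogeneous if it has an automorphism whose linear part has all its eigenvalues of modulus less than $1$.
\end{theo}

Each of these criteria starts from an exact holomorphic symmetry, which makes the germ look the same at all scales. The geometric question behind them is what happens when the shape of the germ may change from scale to scale, but is not allowed to degenerate. This paper shows that a symmetry then appears by itself.

In the first part we answer the question completely for hypersurfaces. We allow any holomorphic embedding $\varphi$ of the unit ball $B$ as a neighborhood of $0$. Such a ball is \emph{$c$-regular} if the gradient of a normalized equation of $\varphi^{-1}(D)$ is bounded below by $c$ along one link (see Definition~\ref{defi; ball}).

\begin{theo}\label{t1}
Let $D=\{f=0\}\subset(\CC^{n+1},0)$, $n\ge1$, be an isolated hypersurface singularity. The following are equivalent.
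\begin{enumerate}[label=$(\roman*)$]
\item $(D,0)$ is semi-weighted homogeneous.
\item For some $c>0$ there is a nested family $(\varphi_t)_{t\ge0}$ of $c$-regular Milnor balls with $\det d\varphi_t(0)\to0$.
\item There are balls $\varphi_k$ tending uniformly to $0$, and constants $\lambda_k$, such that $\lambda_k\, f\circ\varphi_k$ converges locally uniformly to a function $g$ with an isolated critical point at $0$.
\end{enumerate}
Every limit $g$ in $(iii)$ defines a weighted homogeneous singularity. Moreover, there is $\delta=\delta(n,c)>0$, independent of $D$, such that $(i)$ holds as soon as there is a nested family $(\varphi_t)_{0\le t\le1}$ of $c$-regular Milnor balls with
\[
|\det d\varphi_1(0)|\le\delta\,|\det d\varphi_0(0)|.
\]
\end{theo}

No weights, coordinates or vector fields are prescribed in $(ii)$ or $(iii)$. The balls may rotate, bend and change their eccentricity in any way as they shrink. Thus a singularity that is not semi-weighted homogeneous has degenerating links in every shrinking family of Milnor balls.

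In the second part we drop the embedding, and we also drop holomorphicity. The flow of a smooth vector field transverse to the links identifies a punctured neighborhood of the singular point with a cylinder $M\times(-\infty,0)$. We say that the field has \emph{bounded distortion} if the complex structure is bounded on this cylinder and the levels are uniformly strictly pseudoconvex (Definition~\ref{defi; distortion}). For a holomorphic field the complex structure is translation invariant.

\begin{theo}\label{t2}
Let $(X,0)$ be a normal isolated singularity of dimension $n\ge3$ with a smooth vector field of bounded distortion. Let $J_s$ be the complex structure of $X$ seen at depth $s$ in the cylinder. For every $\varepsilon>0$, the set of $s\ge0$ for which $J_s$ is $\varepsilon$-close in $C^\infty_{\rm loc}$ to the complex structure of a normal weighted homogeneous isolated singularity has density one.

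In particular, the link of $X$ is $h$-cobordant to the link of a weighted homogeneous singularity, and is diffeomorphic to it if it is simply connected.
\end{theo}

Theorem~\ref{t2} applies to K\"ahler metrics that are merely comparable to a cone (Corollary~\ref{coro; Kahler}). For limits of K\"ahler--Einstein metrics, Donaldson and Sun \cite{DS17} obtained a much more precise conclusion, starting from the fact that tangent cones are metric cones. Here there is no equation for the metric and no monotonicity formula. Unlike Theorem~\ref{t1}, Theorem~\ref{t2} is not an equivalence: we do not prove that $X$ is a deformation of positive weight of its limit, and we do not treat $n=2$.

Both proofs use recurrence in place of monotonicity. Bounded geometry makes the change of scale a dynamical system on a compact space, so some limit germ is a limit of its own rescalings. Orbits of algebraic groups are locally closed, and this turns an approximate return into an exact automorphism. For hypersurfaces, Varchenko's theorem on $\mu$-constant deformations then carries the information back to $D$ (\S\ref{sec; hyp}). In higher codimension the ideals need not converge a priori, and we work with the integral closures of the powers of the maximal ideal. The result is a closing lemma that strengthens Theorem~\ref{theo; Morvan} for normal isolated singularities (Theorem~\ref{theo; closing}). In \S\ref{sec; smooth} we verify its hypotheses by filling the limit cylinder and using the stability of CR functions. Condition $(iii)$ is modeled on the scaling method associated with Wong's characterization of the ball \cite{Won77}.

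\section{Preliminary}

\subsection{Milnor Balls}

\begin{conv}\label{conv}
In this subsection and in \S\ref{sec; hyp}, $f$ is holomorphic on a neighborhood $W$ of $0\in\CC^{n+1}$, $n\ge1$, with $f(0)=0$ and with $0$ as its only critical point. We put $D=\{f=0\}$. The open unit ball is $B$, the Milnor number at $0$ is $\mu(\cdot)$, and $\fm$ is the maximal ideal of the local ring under discussion.
\end{conv}

\begin{defi}\label{defi; ball}
A \emph{ball} is an injective holomorphic map $\varphi\colon B\to W$ with $\varphi(0)=0$. It is a \emph{Milnor ball} if $\varphi^{-1}(D)$ is contractible. It is \emph{$c$-regular} if there is a nowhere vanishing holomorphic function $u$ on $B$ such that $g=u\cdot(f\circ\varphi)$ satisfies
\begin{equation}\label{eq; regular}
|g|\le1\ \text{ on } B,\qquad |g|+|dg|\ge c\ \text{ on the sphere } |z|=\tfrac12 .
\end{equation}
We then call $g$ a \emph{$c$-regular equation} of the ball. A family of balls $(\varphi_t)$ is \emph{nested} if it is continuous in $t$ and $\varphi_s(B)\subset\varphi_t(B)$ for $s\ge t$.
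\end{defi}

\begin{exam}\label{exam; sqh}
Let $f=F+(\text{terms of weight}>1)$, where $F$ has degree $1$ for weights $w_i>0$ and has an isolated critical point. Put $\varphi_t(z)=(e^{-w_it}z_i)_i$. Then $e^tf\circ\varphi_t\to F$ uniformly on compact subsets of $\CC^{n+1}$. For large $t$ these balls are therefore $c$-regular with a fixed $c$, and their boundaries are transverse to $D$. As these boundaries foliate a punctured neighborhood of $0$, each $\varphi_t^{-1}(D)$ is a topological cone. So $(i)$ implies $(ii)$ and $(iii)$ in Theorem~\ref{t1}.

This applies to $x^3+y^7+xy^5$, which is not weighted homogeneous. The prefix ``semi'' thus cannot be removed from the theorem.
\end{exam}

We use the following form of Varchenko's theorem.

\begin{theo}[\cite{Var82}]\label{theo; Var}
Let $g$ define a weighted homogeneous isolated singularity. Suppose that $g_j\to g$ uniformly near $0$, with $g_j(0)=0$ and $\mu(g_j)=\mu(g)$. Then $g_j$ is semi-weighted homogeneous for large $j$.
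\end{theo}

Indeed, $g$ is right equivalent to a weighted homogeneous polynomial of degree $1$ by \cite{Sai71}. Varchenko proved that the $\mu$-constant stratum of its miniversal unfolding is spanned by the basis monomials of weight at least $1$. By finite determinacy the $g_j$ may be replaced by their jets of a fixed order, and the space of such jets is an unfolding of $g$. For determinacy and versality see \cite{GLS07}.

\subsection{Vector Fields of Bounded Distortion}

Let $M$ be a closed connected manifold of dimension $2n-1$. Give $M\times\RR$ a product metric, and let $t$ be the second coordinate. For a complex structure $J$ put $d^cu=-du\circ J$. The Levi form of the levels of $t$ is $\xi\mapsto dd^ct(\xi,J\xi)$, defined on $\ker dt\cap\ker d^ct$. We write
\[
T_s(x,t)=(x,t-s),\qquad J_s=T_s^*J .
\]

\begin{defi}\label{defi; distortion}
A complex structure on $M\times I$, with $I$ an open interval, is \emph{bounded} if it is bounded together with each of its covariant derivatives, and the Levi form is at least $c|\xi|^2$ for some $c>0$.

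A smooth real vector field on $X\setminus\{0\}$ has \emph{bounded distortion} if some punctured neighborhood of $0$ is diffeomorphic to $M\times(-\infty,0)$, with $0$ at $t=-\infty$, in such a way that the field is $\partial_t$ and the complex structure is bounded.
\end{defi}

\begin{defi}\label{defi; conical}
A complex structure $J$ on $M\times\RR$ is \emph{weighted homogeneous} if adding one point $o$ at $t=-\infty$ gives a normal Stein space whose germ at $o$ is weighted homogeneous. A smooth germ is allowed.
\end{defi}

This is the meaning of the conclusion of Theorem~\ref{t2}. Closeness is measured with a fixed metric for the $C^\infty_{\rm loc}$ topology.

\begin{exam}\label{exam; positive}
Let $X\subset\CC^N$. Suppose that for some positive integer weights $w_i$ the initial ideal of $X$ defines a scheme $Y$ that is smooth outside $0$. The varieties $X_r=\{z\mid (r^{w_i}z_i)_i\in X\}$ form a flat family with $X_0=Y$. For small $r\ge0$ they are smooth near the unit sphere and transverse to it. Choose diffeomorphisms $\iota_r$ from the link $M$ of $Y$ onto their intersections with the sphere, smoothly in $r$. Then
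\[
(x,t)\longmapsto\big(e^{w_it}\iota_{e^t}(x)_i\big)_i,\qquad t\ll0,
\]
parametrizes a punctured neighborhood of $0$ in $X$, and $J_s$ converges to the translation invariant structure of $Y\setminus\{0\}$. So every deformation of positive weight of a weighted homogeneous isolated singularity has a vector field of bounded distortion.
\end{exam}

\subsection{Orbits of Algebraic Groups}

\begin{lemm}\label{lemm; orbit}
Let a complex linear algebraic group $G$ act on a variety, and suppose that $\gamma_kx\to x$ with $\gamma_k\in G$.
\begin{enumerate}
\item There are $e_k\in G$ with $e_k\to1$ and $e_kx=\gamma_kx$.
\item If $\chi$ is a character of $G$ and $|\chi(\gamma_k)|$ tends to $0$ or $\infty$, then the stabilizer of $x$ contains a one-dimensional torus on which $\chi$ is nontrivial.
\end{enumerate}
\end{lemm}

\begin{proof}
The orbit $Gx$ is a locally closed smooth subvariety, and $G\to Gx$ is a submersion. A local section at $x$ gives (1). In (2), the element $e_k^{-1}\gamma_k$ fixes $x$, and $|\chi(e_k^{-1}\gamma_k)|\ne1$ for large $k$. So $\chi$ is nontrivial on the identity component of the stabilizer, hence on a maximal torus of it.
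\end{proof}

\section{Criteria of Semi-Weighted Homogeneity}\label{sec; hyp}

We first show that an approximate return with small Jacobian forces weighted homogeneity.

\begin{prop}\label{prop; return}
Let $g\in\fm^2$ have an isolated critical point. Suppose that there are units $u_k$ and automorphisms $H_k$ of $(\CC^{n+1},0)$ such that $\det dH_k(0)\to0$ and every jet of $u_k\cdot(g\circ H_k)$ converges to the corresponding jet of $g$. Then $\{g=0\}$ is weighted homogeneous.
\end{prop}

\begin{proof}
Choose $l$ such that $g$ is $l$-determined. The $l$-jets of pairs $(u,H)$ form a linear algebraic group acting on $l$-jets of functions. It is an extension of $\CC^*\times GL_{n+1}$ by a unipotent group, so the pairs with $u$ constant and $H$ diagonal form a maximal torus.

Apply Lemma~\ref{lemm; orbit} with $\chi=\det dH(0)$, and conjugate the resulting torus into this maximal torus. We obtain a polynomial $p$ defining the same singularity as $g$, and integers $w_i,\lambda$, with
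\[
\sum_iw_iz_i\,\partial_ip=\lambda p,\qquad \sum_iw_i\ne0 .
\]
Suppose that $\lambda=0$. We argue as in \cite{Sai71} and \cite[Lemma 5.1]{LZ26}. The partial derivatives of $p$ form a regular sequence, so $w_iz_i=\sum_jK_{ij}\partial_jp$ for a skew-symmetric matrix $K$. Hence $\operatorname{diag}(w_i)=K(0)\Hess_p(0)$. The product of a skew-symmetric and a symmetric matrix has trace zero, which is a contradiction. So $\lambda\ne0$ and $p\in\cJ_p$, and Saito's theorem applies.
\end{proof}

Next we show that no vanishing cycle is created in a limit of Milnor balls.

\begin{lemm}\label{lemm; mu}
Let $g_j$ be $c$-regular equations of Milnor balls, possibly for different singularities, converging locally uniformly on $B$ to $g$. Then $g\in\fm^2$ has an isolated critical point at $0$, and $\mu(g_j)=\mu(g)$ for large $j$.
\end{lemm}

\begin{proof}
The limit lies in $\fm^2$ and satisfies \eqref{eq; regular}. Thus $\{g=0,\ dg=0\}\cap\{|z|<\frac12\}$ is a compact analytic set, hence finite. Let $B_\epsilon$ be a small closed round ball adapted to the Milnor fibration of $g$. For large $j$ and small $\eta_0$, the hypersurfaces
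\[
g+s(g_j-g)=\eta,\qquad |s|<2,\quad|\eta|<\eta_0,
\]
are all smooth along $\partial B_\epsilon$ and transverse to it. Those that are smooth in $B_\epsilon$ have a connected parameter space. So for small $\eta\ne0$, the fiber $F=\{g_j=\eta\}\cap B_\epsilon$ is diffeomorphic to the Milnor fiber of $g$.

Put $D_j=\{g_j=0\}\subset B$. Its only singular point is $0$. Therefore $D_j\cap B_\epsilon$ is homotopy equivalent to $F/F_j$, where $F_j\subset F$ is the Milnor fiber of $g_j$ at $0$. The exact sequence of the pair $(F,F_j)$ gives
\[
\operatorname{rank}H_n(D_j\cap B_\epsilon)\ge\mu(g)-\mu(g_j).
\]
By Morse theory for a strictly plurisubharmonic exhaustion \cite{AF59}, $D_j$ is obtained from $D_j\cap B_\epsilon$ by attaching cells of dimension at most $n$. Hence $H_n(D_j\cap B_\epsilon)$ injects into $H_n(D_j)=0$, and $\mu(g)\le\mu(g_j)$. The reverse inequality is the semicontinuity of $\mu$.
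\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By Example~\ref{exam; sqh}, it remains to construct $\delta$, which gives $(ii)\Rightarrow(i)$, and to treat $(iii)$.

\emph{Existence of $\delta$.} Fix $n$ and $c$. Consider all $c$-regular equations of Milnor balls of all singularities that are not semi-weighted homogeneous, and let $\mathcal G$ be the closure of this set in $\cO(B)$. Let
\[
\mathcal H=\{h\colon B\to B\ \text{holomorphic}\mid h(0)=0,\ |\det dh(0)|=\tfrac12\}.
\]
Both sets are compact by Montel's theorem. Call a finite or infinite sequence $(g_0,h_0,g_1,h_1,\dots)$, with $g_k\in\mathcal G$ and $h_k\in\mathcal H$, a \emph{chain} if each quotient $(g_k\circ h_k)/g_{k+1}$ is holomorphic and nowhere zero on $B$.

Being a chain is a closed condition. Indeed, along a convergent sequence of chains the quotients converge outside the zero set of the limit $g_{k+1}\not\equiv0$, hence everywhere by the maximum principle. The limit quotient is not identically zero, because $g_k\not\equiv0$ and $h_k$ is invertible at $0$. By Hurwitz's theorem it has no zeros. So the space $\Omega$ of infinite chains is compact and metrizable, and the shift maps it continuously to itself.

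Suppose that no $\delta$ works. Then for every $m$ some singularity that is not semi-weighted homogeneous has a nested family of $c$-regular Milnor balls whose Jacobian at $0$ drops by a factor of at least $2^m$. By continuity there are times $0=t_0<\dots<t_m$ with $|\det d\varphi_{t_k}(0)|=2^{-k}|\det d\varphi_0(0)|$. The maps $h_k=\varphi_{t_k}^{-1}\circ\varphi_{t_{k+1}}$, together with $c$-regular equations of these balls, form a chain of length $m$. A diagonal argument shows that $\Omega\ne\emptyset$.

By Birkhoff's recurrence theorem there is an infinite chain with $g_{k_i}\to g_0$ for some $k_i\to\infty$. Here $g_k$ is a unit times $g_0\circ h_0\circ\dots\circ h_{k-1}$, and the Jacobian of this composition at $0$ has modulus $2^{-k}$. By Lemma~\ref{lemm; mu} and Proposition~\ref{prop; return}, $g_0$ defines a weighted homogeneous isolated singularity.

But $g_0\in\mathcal G$ is a limit of equations of singularities that are not semi-weighted homogeneous, and by Lemma~\ref{lemm; mu} these eventually have Milnor number $\mu(g_0)$. This contradicts Theorem~\ref{theo; Var}.

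\emph{Proof of $(iii)\Rightarrow(i)$.} Put $g_k=\lambda_kf\circ\varphi_k$ and $\mu=\mu(f)$. Since $g\not\equiv0$, we have $\lambda_k\to\infty$. The only critical point of $g_k$ is $0$, so $\mu(g)=\mu$ by conservation of number.

Let $G$ be the product of $\CC^*$ and the group of $l$-jets of coordinate changes, where $l>\mu$. It acts on $\fm/\fm^{l+1}$. For a germ $p$ with Milnor number $\mu$, the tangent space to the orbit of $p$ is $(\fm\cJ_p+\CC p)/\fm^{l+1}$. Since $\dim\fm/\fm\cJ_p=\mu+n$, this orbit has codimension $\mu+n$ if $p\in\fm\cJ_p$, and codimension $\mu+n-1$ otherwise.

The jet of $g$ lies in the closure of the orbit of $f$. If it lies in the boundary, its orbit has larger codimension, so $g\in\fm\cJ_g$. If it lies in the orbit itself, apply Lemma~\ref{lemm; orbit} at $g$ to the character $G\to\CC^*$. Differentiating the resulting torus action again gives $g\in\fm\cJ_g$. In both cases $g$ is weighted homogeneous by Saito's theorem. By Theorem~\ref{theo; Var}, $g_k$ is semi-weighted homogeneous for large $k$, and hence so is $f$.
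\end{proof}

\section{A Closing Lemma}\label{sec; closing}

Theorem~\ref{theo; Morvan} treats germs that contain a small copy of themselves. The next theorem only requires the small copies to be accurate in the uniform topology. We write $\overline I$ for the integral closure of an ideal $I$. A germ $u$ lies in $\overline{(a_1,\dots,a_r)}$ if and only if $|u|\le C\sum|a_i|$ near the base point.

\begin{theo}\label{theo; closing}
Let $(Y,o)$ be a normal germ of dimension $n$, smooth outside $o$. Let $\Phi\colon U\to\CC^N$ be a bounded holomorphic embedding of a neighborhood of $o$, with $\Phi(o)=0$. Suppose that there are
\begin{enumerate}
\item orientation preserving homeomorphisms $\tau_k\colon U\to U_k$ fixing $o$, onto neighborhoods $U_k$ that shrink to $o$;
\item holomorphic maps $\Psi_k\colon U_k\to\CC^N$ with $\Psi_k(o)=0$ and $\Psi_k\circ\tau_k\to\Phi$ uniformly on $U$.
\end{enumerate}
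Then $(Y,o)$ is weighted homogeneous.
\end{theo}

We first show, under these hypotheses, that orders of vanishing survive in the limit.

\begin{lemm}\label{lemm; order}
Let $u_k\in\cO(U_k)$ and $u\in\cO(U)$ satisfy $u_k\circ\tau_k\to u$ uniformly. If $u_k\in\overline{\fm^j}$ for all $k$, then $u\in\overline{\fm^j}$. The same holds along any subsequence.
\end{lemm}

\begin{proof}
Let $d$ be the multiplicity of $(Y,o)$. For a general linear map $p\colon\CC^N\to\CC^n$, the map $\pi=p\circ\Phi$ is finite of local degree $d$ at $o$. Choose a neighborhood $V\Subset U$ of $o$ and $r>0$ such that $\pi^{-1}(0)\cap\overline V=\{o\}$ and $|\pi|\ge2r$ on $\partial V$. Let $\Delta\subset\CC^n$ be the ball of radius $r$, and put $\pi_k=p\circ\Psi_k$. For large $k$ the maps
\[
\pi\colon V\cap\pi^{-1}(\Delta)\to\Delta,\qquad
\pi_k\colon\tau_k(V)\cap\pi_k^{-1}(\Delta)\to\Delta
\]
are proper, hence finite. The first has degree $d$.

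Let $w\in\Delta\setminus\{0\}$ be a regular value of $\pi$. For large $k$, all solutions of $\pi_k\circ\tau_k=w$ in $V$ lie near the $d$ points of $\pi^{-1}(w)$, and the topological degree near each of these points is $1$. Since $\tau_k$ preserves orientation and $\pi_k$ is holomorphic, there is exactly one solution near each point, and it is simple. So $\pi_k$ also has degree $d$.

The local degree of $\pi_k$ at $o$ is the multiplicity of the ideal $(\pi_k)\subset\fm$, which is at least $d$. Hence it equals $d$, and $\pi_k^{-1}(0)=\{o\}$. By Rees's theorem \cite[Theorem 11.3.1]{HS06}, $\overline{(\pi_k)}=\fm$. Therefore $|u_k|\le C_k|\pi_k|^j$ near $o$.

Let $\sigma_{i,k}\in\cO(\Delta)$ be the $i$-th elementary symmetric function of the values of $u_k$ on the fibers of $\pi_k$, and define $\sigma_i$ in the same way from $u$ and $\pi$. By the last paragraph, $\sigma_{i,k}$ vanishes to order at least $ij$ at $0$. These functions are uniformly bounded, and they converge to $\sigma_i$ at every $w$ as above. So they converge locally uniformly, and $\sigma_i$ also vanishes to order at least $ij$. The equation $u^d-(\sigma_1\circ\pi)u^{d-1}+\dots\pm\sigma_d\circ\pi=0$ now shows that $u\in\overline{\fm^j}$.
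\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo; closing}]
Fix $j\ge2$. Put $A=\cO_{Y,o}/\overline{\fm^j}$ and $P=\CC[z_1,\dots,z_N]/(z)^j$, and identify $P$ with the space of polynomials of degree less than $j$. Substituting $\Phi$ and $\Psi_k$ gives algebra homomorphisms $\psi,\psi_k\colon P\to A$, with kernels $I$ and $I_k$. The map $\psi$ is onto. Choose a linear complement $Q$ of $I$ in $P$.

By Lemma~\ref{lemm; order}, every limit of elements of the $I_k$ lies in $I$. Thus $I_k\cap Q=0$ for large $k$. As $\dim Q=\dim A$, the map $\psi_k|_Q$ is then bijective, and $I_k\to I$ in the Grassmannian of $P$.

Any two surjective homomorphisms $P\to A$ differ by an automorphism of $P$. To see this, fix minimal generators of the maximal ideal of $A$. For each surjection one can choose coordinates of $P$ that map to these generators, followed by zeros. So $I_k$ lies in the $\Aut(P)$-orbit of $I$. Lemma~\ref{lemm; orbit} gives $e_k\in\Aut(P)$ with $e_k\to1$ and $e_k(I)=I_k$. Define $\alpha_k\in\Aut(A)$ by
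\[
\alpha_k\circ\psi_k\circ e_k=\psi .
\]

We claim that $\alpha_k\to0$ on the maximal ideal of $A$. Let $a\in A$ be the class of a germ $u\in\fm$, and write $a=\psi_k(q_k)$ with $q_k\in Q$. Suppose that $q_k\not\to0$. Along a subsequence, $\|q_k\|$ is bounded below and $q_k/\|q_k\|\to q\in Q\setminus\{0\}$. Since the $U_k$ shrink to $o$, we have $u\circ\tau_k\to0$ uniformly. Apply Lemma~\ref{lemm; order} to
\[
u_k=\big(q_k(\Psi_k)-u\big)/\|q_k\|\in\overline{\fm^j}.
\]
It gives $q(\Phi)\in\overline{\fm^j}$, that is, $q\in I$. This is impossible. Hence $q_k\to0$, and $\alpha_k(a)=\psi(e_k^{-1}q_k)\to0$.

Call an automorphism contracting if its eigenvalues on the cotangent space have modulus less than $1$. We have shown that each $\cO_{Y,o}/\overline{\fm^j}$ has a contracting automorphism. Every $\fm^i$ contains some $\overline{\fm^j}$, because $\cO_{Y,o}$ is analytically unramified \cite[Chapter 9]{HS06}. So each of the algebraic groups $G_i=\Aut(\cO_{Y,o}/\fm^i)$, $i\ge2$, contains a contracting element.

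For fixed $i$, the images of the groups $G_l$, $l\ge i$, in $G_i$ form a decreasing sequence of algebraic subgroups. They stabilize to a subgroup $G_i'$, and the maps $G'_{i+1}\to G'_i$ are onto. Thus a contracting element of $G_2'$ lifts to a formal automorphism of $(Y,o)$. By Artin approximation \cite{Art68} there is an analytic automorphism with the same linear part. Theorem~\ref{theo; Morvan} finishes the proof.
\end{proof}

\section{Vector Fields of Bounded Distortion}\label{sec; smooth}

In this section $n\ge3$. We first fill a bounded cylinder with one point.

\begin{lemm}\label{lemm; fill}
Let $J$ be a bounded complex structure on $M\times\RR$. Adding one point $o$ at $t=-\infty$ gives a normal Stein space $Y$. Put $Y_a=\{t<a\}\cup\{o\}$. There is $\theta<1$ such that, for every $a$ and every bounded holomorphic function $u$ on $Y_a$,
\begin{equation}\label{eq; osc}
\osc_{Y_{a-1}}u\le\theta\,\osc_{Y_a}u,
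\qquad\text{where }\ \osc_Su=\sup_{x,y\in S}|u(x)-u(y)| .
\end{equation}
\end{lemm}

\begin{proof}
We have $dd^ce^{\kappa t}=\kappa e^{\kappa t}(dd^ct+\kappa\,dt\wedge d^ct)$. So for large $\kappa$ the proper function $e^{\kappa t}\colon M\times\RR\to(0,\infty)$ is strictly plurisubharmonic. Since $n\ge3$, the theorem of Rossi and Andreotti--Siu \cite{Ros65,AS70} embeds $M\times\RR$ as an open subset of a connected normal Stein space $Y$. If $K$ denotes the complement, then $K\cup\{t\le a\}$ is compact for every $a$. In particular $K\neq\emptyset$. For the moment put $Y_a=K\cup\{t<a\}$.

Suppose that \eqref{eq; osc} fails for every $\theta<1$. Then there are $a_i$ and $u_i$ with $\osc_{Y_{a_i}}u_i=1$ and $\osc_{Y_{a_i-1}}u_i\to1$. Subtracting constants, we may assume $|u_i|\le1$. By the maximum principle, the oscillation on $Y_{a_i-1}$ is attained by two points of the level $t=a_i-1$.

Translate by $a_i$ and pass to a subsequence. The complex structures converge by the Arzel\`a--Ascoli theorem, and the functions converge by elliptic estimates. We get a holomorphic function on $M\times(-\infty,0)$ of oscillation $1$, which is attained by two interior points. This contradicts the open mapping theorem.

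Thus \eqref{eq; osc} holds. Iterating it shows that every holomorphic function on $Y$ is constant on $K$. As $Y$ is Stein, $K$ is one point.
\end{proof}

The next lemma is the sequential form of Tanaka's stability theorem \cite{Tan75}. We recall the proof.

\begin{lemm}\label{lemm; stable}
Let a sequence of strictly pseudoconvex CR structures on $M$ converge in $C^\infty$ to a strictly pseudoconvex one. Assume that the Kohn--Rossi groups $H^{0,1}$ of all these structures, including the limit, have the same dimension. Then every smooth CR function $u$ for the limit structure is a $C^\infty$ limit of functions $u_k$ that are CR for the $k$-th structure.
\end{lemm}

\begin{proof}
Choose convergent Hermitian metrics, and identify the bundles of forms by isomorphisms converging to the identity. Let $\Box_k$ be the Kohn Laplacian on $(0,1)$-forms. Since $\dim M\ge5$, Kohn's estimates
\[
\|\alpha\|_{m+1}\le C_m\big(\|\Box_k\alpha\|_m+\|\alpha\|_0\big)
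\]
hold in all Sobolev norms \cite{FK72}. The constants depend only on finitely many derivatives of the data and on a lower bound for the Levi form, so they are independent of $k$.

The first positive eigenvalue of $\Box_k$ is bounded away from $0$. Otherwise an orthonormal basis of $\ker\Box_k$, together with one further eigenform, would subconverge to an orthonormal system of harmonic forms for the limit. This system would have one element too many.

Now $\bar\partial_ku\to0$ in $C^\infty$, and this form is orthogonal to $\ker\Box_k$. Hence $\bar\partial_ku=\Box_k\alpha_k$ with $\alpha_k\to0$ in $C^\infty$. As $\bar\partial_ku$ is closed, $\bar\partial_k^*\bar\partial_k\alpha_k=0$. So $u_k=u-\bar\partial_k^*\alpha_k$ is CR and tends to $u$.
\end{proof}

\begin{prop}\label{prop; recurrent}
Let $J$ be a bounded complex structure on $M\times\RR$. If $J_{s_k}\to J$ in $C^\infty_{\rm loc}$ for some $s_k\to+\infty$, then $J$ is weighted homogeneous.
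\end{prop}

\begin{proof}
Let $Y$ be given by Lemma~\ref{lemm; fill}. Put $U=Y_0$ and $U_k=Y_{-s_k}$. The translation $T_{s_k}$ extends to an orientation preserving homeomorphism $\tau_k\colon\overline U\to\overline{U_k}$ fixing $o$. Choose a holomorphic map $\Phi\colon Y\to\CC^N$ that embeds a neighborhood of $\overline U$, with $\Phi(o)=0$. We construct the maps $\Psi_k$ required by Theorem~\ref{theo; closing}.

The CR structures of $\partial U_k$, pulled back by $\tau_k$, converge to that of $\partial U$. All these hypersurfaces bound Stein neighborhoods of the same germ, with no other singular point. By Yau's formula \cite{Yau81}, their groups $H^{0,1}$ all have the dimension of the local cohomology group $H^2_{\{o\}}(Y,\cO_Y)$. Lemma~\ref{lemm; stable} gives CR maps $\Phi_k\colon\partial U_k\to\CC^N$ with $\Phi_k\circ\tau_k\to\Phi$ in $C^\infty(\partial U)$. Since $Y$ is normal, $\Phi_k$ extends holomorphically to $U_k$, smoothly up to the boundary \cite{KR65}. The extensions are uniformly bounded by the maximum principle.

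The components of $\Phi_k\circ\tau_k$ are harmonic for the K\"ahler metrics defined by $J_{s_k}$ and the potential $e^{\kappa t}$. These metrics converge smoothly on compact subsets of $M\times(-\infty,0]$, and so do the boundary values. By the Schauder estimates, every subsequence of $\Phi_k\circ\tau_k$ has a further subsequence converging uniformly on such compact sets. The limit is bounded, $J$-holomorphic and equal to $\Phi$ on $\partial U$. It extends over $o$, so it equals $\Phi$ by the maximum principle.

By \eqref{eq; osc}, the oscillation of $\Phi_k\circ\tau_k$ on $Y_{-m}$ is at most $C\theta^m$, with $C$ independent of $k$ and $m$. Hence $\Phi_k\circ\tau_k\to\Phi$ uniformly on all of $U$. Theorem~\ref{theo; closing} now applies with $\Psi_k=\Phi_k-\Phi_k(o)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $J$ be the complex structure of $X$ on $M\times(-\infty,0)$. Multiply it by a function of $t$ equal to $1$ for $t\le-2$ and to $0$ for $t\ge-1$, and regard it as a tensor field on $M\times\RR$. This does not affect the behavior of $J_s$ as $s\to+\infty$. The closure $\mathcal K$ of $\{J_s\mid s\in\RR\}$ in $C^\infty_{\rm loc}$ is compact, and the translations act on it continuously. The set $\Lambda\subset\mathcal K$ of limit points as $s\to+\infty$ consists of bounded complex structures.

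Let $\mathcal W\subset\Lambda$ be the set of weighted homogeneous structures in $\Lambda$. Consider the probability measures
\[
\nu_S=\frac1S\int_0^S\delta_{J_s}\,ds
\]
on $\mathcal K$. Every weak limit $\nu$ of $\nu_S$ as $S\to\infty$ is translation invariant and supported on $\Lambda$. By Poincar\'e's recurrence theorem, $\nu$-almost every point satisfies the hypothesis of Proposition~\ref{prop; recurrent}, and so lies in $\mathcal W$. In particular $\mathcal W\ne\emptyset$.

The set $Z_\varepsilon\subset\mathcal K$ of points at distance at least $\varepsilon$ from $\mathcal W$ is closed, and $\nu(Z_\varepsilon)=0$ for every such $\nu$. Therefore $\nu_S(Z_\varepsilon)\to0$. This is the density statement.

Finally let $(Y,o)$ be the germ given by a point of $\mathcal W$. The punctured neighborhoods of $0\in X$ and of $o\in Y$ are both cylinders over $M$. They also contain cylinders over the respective links. Two cross-sections of cylindrical structures on the same end are $h$-cobordant, so both links are $h$-cobordant to $M$. Their dimension is at least $5$, so in the simply connected case they are diffeomorphic by the $h$-cobordism theorem.
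\end{proof}

\begin{coro}\label{coro; Kahler}
Let $(X,0)$ be a normal isolated singularity of dimension $n\ge3$. Suppose that a punctured neighborhood of $0$ is diffeomorphic to $M\times(0,1)$, with second coordinate $r$ tending to $0$ at the singular point, and that $dd^cr^2$ is a K\"ahler form with metric $g$. Let $g_C=dr^2+r^2g_M$ be a Riemannian cone metric, and assume that
\[
C_0^{-1}g_C\le g\le C_0\,g_C,\qquad |\nabla_{g_C}^mg|_{g_C}\le C_m\,r^{-m}\quad(m\ge1).
\]
Then the conclusions of Theorem~\ref{t2} hold for $X$.
\end{coro}

\begin{proof}
Put $t=\log r$. The metric $r^{-2}g$ is uniformly equivalent to the product metric and has bounded derivatives. Since $J$ is orthogonal and parallel for $g$, it is bounded with all its derivatives. On $\ker dt\cap\ker d^ct$ we have $dd^ct=\frac12r^{-2}dd^cr^2$, so the Levi form is uniformly positive. Thus $r\partial_r$ has bounded distortion.
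\end{proof}

\begin{rema}
The link of a weighted homogeneous isolated singularity is Sasakian, so its first Betti number is even. A Hilbert modular cusp of dimension $n$ has a link with $b_1=n-1$. For even $n\ge4$ it therefore carries no vector field of bounded distortion, and no metric as in Corollary~\ref{coro; Kahler}.
\end{rema}

\end{document}
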